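\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}

\title{Pancyclicity without high connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Letzter proved that large graphs with $\kappa(G)>\alpha(G)$ are pancyclic, and Liu, Yang and Zeng extended this to large graphs with $\kappa(G)\ge\alpha(G)$ that contain a triangle. We show that high connectivity is needed only to produce the Hamilton cycle. Let $G$ be a large Hamiltonian graph with $\delta(G)\ge\alpha(G)$, other than a balanced complete bipartite graph. If $G$ has no cycle of length $\ell$, where $4\le\ell\le|G|$, then $\kappa(G)=2$ and $\delta(G)+2\le\ell\le2\alpha(G)$. Both bounds are attained. It also follows that large Hamiltonian graphs with $\delta(G)\ge2\alpha(G)-1$ are pancyclic. This is best possible; Keevash and Sudakov required $\delta(G)\ge600\alpha(G)$.
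\end{abstract}

\section{Introduction}

A graph $G$ is \emph{Hamiltonian} if it has a spanning cycle, and \emph{pancyclic} if it has cycles of all lengths $3,\ldots,|G|$. Bondy \cite{Bondy} showed that Dirac's degree condition for Hamiltonicity forces pancyclicity, apart from balanced complete bipartite graphs. His meta-conjecture predicts similar behaviour for almost every natural sufficient condition.

Write $\kappa$, $\delta$ and $\alpha$ for connectivity, minimum degree and independence number. Chv\'atal and Erd\H{o}s \cite{CE} proved that $\kappa\ge\alpha$ implies Hamiltonicity, and Jackson and Ordaz \cite{JO} conjectured that $\kappa>\alpha$ implies pancyclicity. Amar, Fournier and Germa \cite{AFG} conjectured that $\kappa\ge\alpha$ gives all lengths from $4$ to $|G|$, except in $C_5$ and in balanced complete bipartite graphs. Lou \cite{Lou} proved this for triangle-free graphs.

Keevash and Sudakov \cite{KS} showed that Hamiltonian graphs with $\delta\ge600\alpha$ are pancyclic. Later work lowered the constant for large graphs by using connectivity in place of degree. Dragani\'c, Munh\'a Correia and Sudakov \cite{DMS} showed that $\kappa\ge(1+o(1))\alpha$ suffices, and Letzter \cite{Letzter} that $\kappa>\alpha$ does. Most recently, Liu, Yang and Zeng \cite{LYZ1} proved that every large graph with $\kappa\ge\alpha$ and a triangle is pancyclic.

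We show that, in a Hamiltonian graph, the hypothesis $\kappa\ge\alpha$ can be weakened to $\delta\ge\alpha$ and $\kappa\ge3$. We also determine which lengths can be lost when $\kappa=2$.

\begin{theorem}\label{main}
There is $n_0$ with the following property. Let $G$ be a Hamiltonian graph on $n\ge n_0$ vertices with $\delta(G)\ge\alpha(G)$, other than $K_{n/2,n/2}$. If $4\le\ell\le n$ and $G$ has no cycle of length $\ell$, then
\[
\kappa(G)=2\qquad\text{and}\qquad\delta(G)+2\le\ell\le2\alpha(G).
\]
\end{theorem}

This contains the main theorems of \cite{Letzter} and \cite{LYZ1}, neither of which is used in the proof. Indeed, if $\kappa\ge\alpha$, then a missing length $\ell\ge4$ would force $\alpha\le2$ and $\ell=4$, which Ramsey's theorem rules out. Since $\delta>\alpha$ guarantees a triangle, we also obtain the following.

\begin{corollary}\label{cor}
A sufficiently large Hamiltonian graph is pancyclic if it is $3$-connected and $\delta>\alpha$, or if $\delta\ge2\alpha-1$.
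\end{corollary}

A variant of Erd\H{o}s's ring of cliques (see \cite{KS}) shows that these results are sharp. Let $2\le a\le k\le2a-2$. Take a maximal independent set in $C_{2a+1}$, and replace each of its vertices by a clique of order $k-1$, joined to both neighbours of that vertex. This graph is Hamiltonian, with $\delta=k$ and $\alpha=a$. Each cycle either lies in one clique together with its two neighbours, or goes all the way round. Hence every length from $k+2$ to $2a$ is missing.

\paragraph{Segments with small independence number.}
We rely on a second theorem of Liu, Yang and Zeng \cite{LYZ2}: a cycle that is much longer than the independence number of its vertex set can be shortened by exactly one. Our main new step makes this usable for lengths comparable to $\alpha(G)$. If such a length is missing, we cut the Hamilton cycle into segments with small independence number, and show that almost every segment sends edges only to the two segments beside it. Thus $G$ resembles the example above, and all three conclusions of Theorem~\ref{main} follow from this structure. A separate exchange argument finds the lengths closest to $n$ without using connectivity.

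\paragraph{Organisation of the paper.}
Section~\ref{s:main} reduces Theorem~\ref{main} to three lemmas, and Section~\ref{s:prelim} collects tools. The lemmas are proved in Sections~\ref{s:upper}--\ref{s:lower}. Section~\ref{s:conc} describes what remains open.

\section{Proof of the main theorem}\label{s:main}

Fix $K=10^{114}$, $L=4(K+3)$, $\eps=10^{-10}$ and $\eta=\eps/1000$. Call a graph $G$ \emph{admissible} if it is Hamiltonian and non-bipartite, and $\delta(G)\ge\alpha(G)$. For such a graph we always write $n=|G|$, $k=\delta(G)$ and $\alpha=\alpha(G)$, and we fix a Hamilton cycle $C$.

\begin{lemma}[Upper range]\label{upper}
Fix an integer $j\ge0$. If $G$ is admissible, $k$ is sufficiently large and $n\le Lk$, then $G$ has a cycle of length $n-j$.
\end{lemma}

\begin{lemma}[Middle range]\label{middle}
Let $G$ be admissible, with $k$ sufficiently large and $n\ge Lk$. If $\eps k\le\ell\le Kk$ and $G$ has no $\ell$-cycle, then $\kappa(G)=2$ and $k+2\le\ell\le2\alpha$.
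\end{lemma}

\begin{lemma}[Lower range]\label{lower}
If $G$ is admissible, $k$ is sufficiently large and $n\ge3k-1$, then $G$ has an $\ell$-cycle whenever $4\le\ell\le\eps k$.
\end{lemma}

We combine these with three known results. The first is an immediate consequence of Theorem~1.2 in \cite{LYZ2}. It applies to a cycle by opening the cycle at an edge.

\begin{theorem}[Liu--Yang--Zeng \cite{LYZ2}]\label{LYZ}
If a path $P$ in a graph $G$ has at least $K\alpha(G[V(P)])$ vertices, then $G[V(P)]$ contains a path with the same ends and exactly one vertex fewer.
\end{theorem}

\begin{theorem}[Brandt--Faudree--Goddard \cite{BFG}]\label{BFG}
A non-bipartite $n$-vertex graph with minimum degree at least $(n+2)/3$ has cycles of all lengths from $4$ to its circumference.
\end{theorem}

\begin{theorem}[Gould--Haxell--Scott \cite{GHS}]\label{GHS}
For every $c>0$ there is an integer $g$ such that the following holds for large $n$. Suppose that an $n$-vertex graph has minimum degree at least $cn$ and a cycle of length $m$. Then it has an $\ell$-cycle for every $\ell\in[g,m-g]$ with $\ell\equiv m\pmod2$.
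\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
A bipartite graph with $\delta\ge\alpha$ is balanced and complete bipartite, so $G$ is admissible. Applying Theorem~\ref{LYZ} repeatedly to $C$ shows that $\ell<Kk$. Thus $G$ has no clique of order $Kk$ and no independent set of order $k+1$. By Ramsey's theorem, $k$ is large when $n$ is large.

Theorem~\ref{BFG} gives $n\ge3k-1$, so $\ell>\eps k$ by Lemma~\ref{lower}. Suppose that $n\le Lk$, and take $g$ from Theorem~\ref{GHS} with $c=1/L$. Lemma~\ref{upper} provides all lengths in $[n-g-1,n]$. Theorem~\ref{GHS} then provides all lengths in $[g,n-g-1]$, a contradiction. So $n>Lk$, and Lemma~\ref{middle} finishes the proof.
\end{proof}

\section{Preliminaries}\label{s:prelim}

\paragraph{Notation.}
We write $|P|$ for the number of vertices of a path $P$, $N[U]$ for the closed neighbourhood of a set $U$, and $\alpha(U)$ for $\alpha(G[U])$. An induced path meets $U$ in at most $2\alpha(U)$ vertices. Cycles are oriented, and an \emph{arc} is a subpath of a cycle. The vertices $i$ steps after and before $u$ are $u^{+i}$ and $u^{-i}$. We put $u^+=u^{+1}$ and $U^{+i}=\{u^{+i}:u\in U\}$. Asymptotic notation refers to $k\to\infty$, uniformly in $G$ and $\ell$.

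\subsection{Known results}

\begin{theorem}\label{known}\leavevmode
\begin{enumerate}[label=\rm(\alph*),itemsep=1pt]
\item \textup{(Chv\'atal--Erd\H{o}s \cite{CE})} A graph on at least three vertices with $\kappa>\alpha$ is Hamiltonian, and has a Hamilton path between any two vertices.
\item \textup{(Mader \cite{Mader})} A graph with average degree at least $4r$ has an $r$-connected subgraph.
\item \textup{(Bondy--Simonovits \cite{BS})} For $h\ge2$, an $n$-vertex graph with at least $200hn^{1+1/h}$ edges has a $2h$-cycle.
\item \textup{(Erd\H{o}s--Faudree--Rousseau--Schelp \cite{EFRS})} A graph with $\alpha\le k$ and no $\ell$-cycle has at most $\ell k\big((k+1)^{1/x}+2\big)$ vertices, where $x=\lfloor(\ell-1)/2\rfloor$.
\item \textup{(Gao--Huo--Ma \cite[Lemma 3.2]{GHM})} Let $H$ be connected and non-bipartite, with $\delta(H)\ge3$ and a cycle of length $m$. For every partition of $V(H)$ into two non-empty parts and every $1\le r<m$, some path of length $r$ has its ends in different parts.
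\end{enumerate}
\end{theorem}

For large $k$, part (d) shows that an admissible graph with no $\ell$-cycle satisfies
\begin{equation}\label{ramsey}
n\le k^{1.6}\quad\text{if }5\le\ell\le\ln k,\qquad n\le10\ell k\quad\text{if }\ell>\ln k.
\end{equation}

\subsection{Expanding and highly connected subgraphs}

The next two lemmas are standard; for the first, compare \cite[Lemma 2.2]{CZZ}.

\begin{lemma}\label{expand}
A non-empty graph $F$ with $|F|\ge d\alpha(F)$ has a connected induced subgraph $H$ with $|N_H[I]|\ge d|I|$ for every independent set $I$ of $H$.
\end{lemma}
\begin{proof}
Take a minimal non-empty induced subgraph $H$ with $|H|\ge d\alpha(H)$. By minimality, $H$ is connected and $|H-N_H[I]|\le d(\alpha(H)-|I|)$ for every non-empty independent $I$.
\end{proof}

\begin{lemma}\label{split}
For every graph $F$ and integer $t\ge1$, there is a set $X$ of at most $t\alpha(F)$ vertices such that each component of $F-X$ is $t$-connected or has at most $t$ vertices.
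\end{lemma}
\begin{proof}
While some component has a cut of size less than $t$, delete that cut. Each step increases the number of components, which never exceeds $\alpha(F)$.
\end{proof}

\subsection{Shortening a cycle}

We need a version of \cite[Lemma 2.8]{DMS} that leaves a given set untouched.

\begin{lemma}\label{shorten}
Let $G$ be admissible, and suppose that $t=\lceil3n/k\rceil\le k/100$. Let $D$ be a cycle and $W$ a set of at most $k/4$ vertices, such that $D-W$ has at most two components and at least $6t$ vertices. Then some shorter cycle misses at most $4t$ edges of $D$ and has the same edges incident with $W$ as $D$.
\end{lemma}
\begin{proof}
Take an arc $Q$ of $D-W$ on $3t-2$ vertices, and let $v_1,\ldots,v_t$ be every third vertex of $Q$, in order. Let $N_i$ consist of the neighbours of $v_i$ outside $V(D)\cup W$, together with the vertices $u^{-i}$, where $u$ is a neighbour of $v_i$ on $D$ and $u,u^{-1},\ldots,u^{-t}$ avoid $W\cup V(Q)$. Then $|N_i|\ge k-|W|-6t\ge k/2$, so some $w$ lies in $N_i\cap N_j$ with $i<j$.

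If $w\notin V(D)$, replace the arc from $v_i$ to $v_j$ by $v_iwv_j$. Otherwise, replace that arc and the arc from $w^{+i}$ to $w^{+j}$ by the edges $v_iw^{+i}$ and $v_jw^{+j}$.
\end{proof}

\section{Upper range}\label{s:upper}

Here we prove Lemma~\ref{upper}. We shorten $C$ by a bounded amount and then lengthen it again. A component outside the cycle may have too few neighbours for the Chv\'atal--Erd\H{o}s argument. In that case we exchange it for vertices of the cycle that are easier to insert. The use of third successors comes from Letzter \cite{Letzter}, and Lemma~\ref{stuck}(iii) extends an argument for two-vertex components in \cite[Lemma 3.4]{LYZ1}.

\subsection{Lemmas}

Let $u,v$ be distinct vertices of a cycle $D$, joined by a path with $t\ge1$ internal vertices, all outside $D$. Suppose that the arcs from $u$ to $u^{+a}$ and from $v$ to $v^{+b}$ share no edge, and that $u^{+a}v^{+b}\in E(G)$. Replacing the two arcs by this edge and the path gives a cycle of length $|D|+t+2-a-b$. We call this a \emph{$(t;a,b)$-rotation}. It misses at most $a+b$ edges of $D$. When $v=u^{+a}$ and $b=1$, it simply replaces an arc by the path.

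\begin{lemma}\label{insert}
Let $G$ be admissible, and let $H$ be a connected subgraph that is disjoint from a cycle $D$ and has at least $k$ neighbours on it. Then some cycle consists of $V(D)$ and a non-empty subset of $V(H)$, and misses at most two edges of $D$.
\end{lemma}
\begin{proof}
Let $Z$ be the set of these neighbours, and let $z\in V(H)$. The set $Z^+\cup\{z\}$ spans an edge. If $zu^+$ is such an edge, then $u^+\in Z$, so $u^+u^{+2}$ lies in $Z^+$. Hence $Z^+$ always spans an edge, and we apply a $(t;1,1)$-rotation through $H$.
\end{proof}

Call a cycle $D$ \emph{stuck} if no cycle of length $|D|+1$ misses at most ten of its edges. Write $R=V(G)\setminus V(D)$, and $N_x=N(x)\cap V(D)$ for $x\in R$.

\begin{lemma}\label{stuck}
Let $D$ be a stuck cycle in an admissible graph, let $r=|R|$, and let $x\in R$.
\begin{enumerate}[label=\rm(\roman*),itemsep=1pt]
\item $N_x^+\cup\{x\}$ is independent, so $|N_x|\le k-1$. If $Z\subseteq V(D)\setminus N_x^+$ sends no edge to $N_x^+$, then $\alpha(Z)\le r$, and $Z=\emptyset$ when $|N_x|=k-1$.
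\item $N_x^{+2}$ is a union of at most $r+1$ independent sets.
\item If $y\in R$ is adjacent to $x$, then at most $r(r+1)$ vertices $u\in N_y\setminus N_x$ have $u^+\notin N_x$. There are none when $|N_x|=k-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) An edge in $N_x^+$ would give a $(1;1,1)$-rotation. Any vertex of $D$ adjacent to $x$ has a neighbour in $N_x^+$, namely its successor. So $x$ has no neighbour in $N_x^+\cup Z$. The assertions now follow from $\alpha\le k$ and $|N_x|\ge k-r$.

(ii) Let $u\in N_x$. If $u^+$ has a neighbour $w\in R$, then $u^{+2}$ lies in the independent set $N_w^+$. Suppose that two of the remaining vertices $u,v\in N_x$ satisfy $u^{+2}v^{+2}\in E(G)$. A $(1;2,2)$-rotation gives a cycle of length $|D|-1$ that omits $u^+$ and $v^+$. These two vertices are non-adjacent and have no neighbours in $R$, so Lemma~\ref{insert} inserts them one after the other. This is impossible, as $D$ is stuck.

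(iii) Let $U$ be the set of such vertices. Then $U^{+2}$ avoids $N_x^+$, and an edge between these two sets would give a $(2;2,1)$-rotation. Apply (i) with $Z=U^{+2}$, and (ii) to $y$.
\end{proof}

\subsection{Proof of upper range lemma}

\begin{proof}[Proof of Lemma~\ref{upper}]
Implicit constants in this proof may depend on $j$. We show by induction on $j$ that some cycle of length $\ell=n-j$ misses only $O(1)$ edges of $C$. This is trivial for $j=0$, so let $j\ge1$.

At most $j$ applications of Lemma~\ref{shorten}, with $W=\emptyset$, give a cycle $D$ with $|D|\le\ell$ that misses $O(1)$ edges of $C$. In particular, $|R|=O(1)$. A \emph{twin component} is a component of $G[R]$ consisting of two vertices with the same closed neighbourhood in $G$. An \emph{improvement} of $D$ is a cycle of length at most $\ell$ that misses at most twelve edges of $D$, and either is longer than $D$, or has the same length and fewer twin components. After $O(1)$ improvements we may assume that $D$ has none.

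We are done if $|D|=\ell$, so assume that $|D|<\ell$. Then $D$ is stuck. We are also done if $C$ has $j$ edge-disjoint arcs of length $2$ with adjacent ends. As $D$ and $C$ differ in $O(1)$ edges, we may therefore assume that
\begin{equation}\label{fewchords}
uu^{+2}\in E(G)\text{ for only $O(1)$ vertices $u$ of $D$.}
\end{equation}

By Lemma~\ref{stuck}(i), $G[R]$ has no isolated vertices, and no set $N_x$ contains consecutive vertices. For an edge $xy$ of $G[R]$, let $\Delta_{xy}=N_x\triangle N_y$. By Lemma~\ref{stuck}(iii), this set is a union of $O(1)$ arcs, along which $N_x$ and $N_y$ alternate. If $xy$ is a component of $G[R]$, then $|N_x|=|N_y|=k-1$, and $\Delta_{xy}$ is closed under taking successors. Thus
\begin{equation}\label{allornone}
\Delta_{xy}\in\{\emptyset,V(D)\}\quad\text{whenever $xy$ is a component of $G[R]$.}
\end{equation}

\medskip\noindent\emph{Case 1: $|\Delta_{xy}|\ge\sqrt k$ for some edge $xy$ of $G[R]$.}
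Let $I$ be an arc in $\Delta_{xy}$ with $\Omega(\sqrt k)$ vertices. Suppose first that $j=1$. Inserting $x$ and $y$ between two consecutive vertices of $I$ is not an improvement, so $R=\{x,y\}$. By \eqref{allornone}, $V(G)$ is the union of the independent sets $N_x^+\cup\{x\}$ and $N_y^+\cup\{y\}$. This is impossible, as $G$ is not bipartite. So $j\ge2$.

We claim that each internal vertex $z$ of $I$ is adjacent to all but $O(1)$ of the vertices at odd distance from it along $I$. Say $z\in N_y$. Replacing $z$ by $x$ gives a cycle $D^*$ that misses two edges of $D$, and is therefore stuck. The edge $zy$ lies outside $D^*$. For all but $O(1)$ vertices $u\in N_y\cap V(I)$, the vertex $u^{+2}$ of $D^*$ is also adjacent to $y$. Such a $u$ is not adjacent to $z$, since otherwise $uzyu^{+2}$ would lengthen $D^*$ by one. By Lemma~\ref{stuck}(iii) applied to $D^*$, the vertex $z$ is adjacent to $u^+$ for all but $O(1)$ of these $u$. This proves the claim.

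By induction, some cycle of length $\ell+2$ misses $O(1)$ edges of $C$. It contains a subpath $z_0\ldots z_m$ of the interior of $I$ with $m=\Omega(\sqrt k)$. Choose an odd $i\in[3,m-3]$ such that $z_0z_i$ and $z_1z_{i+3}$ are edges. Replacing $z_0\ldots z_{i+3}$ by $z_0z_iz_{i-1}\ldots z_1z_{i+3}$ gives the required $\ell$-cycle.

\medskip\noindent\emph{Case 2: Case 1 fails, and $G[R]$ contains a path $xyw$.}
The set $N_x\cap N_y\cap N_w$ has $k-O(\sqrt k)$ vertices. Obtain $T$ from it by discarding the $O(1)$ vertices $u$ for which $uu^{+2}$ or $u^+u^{+3}$ is an edge. As $D$ is stuck, $u^+,u^{+2}\notin N_x$ for every $u\in T$, and there is no $(3;3,1)$-rotation. Hence $T^{+3}$ avoids $N_x^+$ and sends no edge to it, so $\alpha(T^{+3})=O(1)$.

By Lemma~\ref{stuck}(i) and (ii), only $O(1)$ vertices of $T^{+3}$ lie in $\bigcup_{p\in R}(N_p^+\cup N_p^{+2})$. The others span an edge $u^{+3}v^{+3}$. By this choice, $u^+$ and $u^{+2}$ have no neighbours in $R$. They have none in $\{v^+,v^{+2}\}$ either, since an edge $u^{+a}v^{+b}$ with $a,b\in\{1,2\}$ would give an $(a+b-1;a,b)$-rotation.

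A $(3;3,3)$-rotation now gives a cycle $D'$ of length $|D|-1$ such that $u^+u^{+2}$ is a component of $G-V(D')$. The vertex $u^{+2}$ has at least $k-1$ neighbours on $D'$, and $u$ is adjacent to $u^+$ but not to $u^{+2}$. So this component has at least $k$ neighbours on $D'$, and at most two applications of Lemma~\ref{insert} insert both of its vertices. The resulting cycle has length $|D|+1$ and misses at most ten edges of $D$, a contradiction.

\medskip\noindent\emph{Case 3: Cases 1 and 2 fail.}
By \eqref{allornone}, there is a twin component $xy$. Using \eqref{fewchords}, choose $u\in N_x$ such that neither $uu^{+2}$ nor $u^+u^{+3}$ is an edge. Again $u^+,u^{+2}\notin N_x$. Since $|N_x|=k-1$, Lemma~\ref{stuck}(i) gives an edge $u^{+3}v^+$ with $v\in N_x$, and $v\ne u$ by the choice of $u$. A $(2;3,1)$-rotation exchanges $x,y$ for $u^+,u^{+2}$. The component containing the latter pair is not a twin component, because $u$ is adjacent to exactly one of them. This is an improvement, a contradiction.
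\end{proof}

\section{Middle range}\label{s:middle}

Throughout this section, $G$ and $\ell$ satisfy the hypotheses of Lemma~\ref{middle}. In particular, $G$ has no $\ell$-cycle, so $n=O(k^2)$ by \eqref{ramsey}. Theorem~\ref{LYZ} gives the following restriction:
\begin{equation}\label{star}
\text{if }\alpha(U)\le\ell/K,\text{ then $G[U]$ has no cycle of length at least $\ell$.}
\end{equation}
We state two structural lemmas, deduce Lemma~\ref{middle} from them, and then prove them.

\subsection{Lemmas}

\begin{lemma}\label{quadratic}
We have $n>\eta k^2$.
\end{lemma}

Suppose that $C$ is partitioned into consecutive arcs $S_1,\ldots,S_q$, called \emph{segments}, with indices modulo $q$. We identify segments with their vertex sets. A segment $S_i$ is \emph{clean} if $|S_i|=\ell$ and $N[S_i]\subseteq S_{i-1}\cup S_i\cup S_{i+1}$.

\begin{lemma}\label{segments}
Fix $\gamma>0$. If $k$ is large, then $C$ has a partition into $q=\Theta(k)$ segments, each with independence number at most $2k^{0.995}$, such that all but at most $\gamma q$ of them are clean.
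\end{lemma}

\subsection{Proof of middle range lemma}

Put $w=6K+3$, $r=(2K+2)^3$, $m=3w(r+1)$ and $M=2m+1$. Apply Lemma~\ref{segments} with $\gamma=1/(2M)$. Non-consecutive clean segments have no edges between them, so the independence numbers of all clean segments sum to at most $3k$. At least $q/2$ of the intervals of $M$ consecutive segments are entirely clean. By averaging and relabelling, we may assume that $S_1,\ldots,S_M$ are clean and that their union $U$ satisfies $a:=\alpha(U)=O(1)$.

Apply Lemma~\ref{split} to $G[U]$ with $t=(4K+2)a$, obtaining a set $X$ of size $O(1)$. For $w<i\le M-w$, let $B_i$ be a component of $G[U]-X$ that meets $S_i$. Vertices in $S_2\cup\dots\cup S_{M-1}$ have all their neighbours in $U$, so $|B_i|\ge k-O(1)$. Hence $B_i$ is $t$-connected, and so Hamiltonian. By \eqref{star}, $|B_i|<\ell\le Kk$.

If $B_i$ met $S_{i+6K}$, it would contain a vertex from each of $S_i,S_{i+3},\ldots,S_{i+6K}$. These $2K+1$ vertices have disjoint neighbourhoods, each with at least $k/2$ vertices in $B_i$, which is impossible. The same holds for $S_{i-6K}$. Therefore
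\begin{equation}\label{local}
V(B_i)\subseteq\bigcup_{|j-i|<6K}S_j.
\end{equation}
The next three claims prove Lemma~\ref{middle}.

\begin{claim}
$\ell\ge k+2$.
\end{claim}
\begin{proof}
Let $B=V(B_{w+1})$, and let $X'$ consist of the vertices of $X$ with at least $t$ neighbours in $B$. Then $G[B\cup X']$ is $t$-connected and hence Hamiltonian, so $|B\cup X'|<\ell$ by \eqref{star}. Only $O(1)$ vertices of $B$ have a neighbour in $X\setminus X'$. Any other vertex of $B$ has its closed neighbourhood in $B\cup X'$, so $|B\cup X'|\ge k+1$.
\end{proof}

\begin{claim}
$\ell\le2\alpha$.
\end{claim}
\begin{proof}
Suppose that $\ell\ge2\alpha+1$. Let $x\in S_1$ and $y\in S_3$ be the vertices immediately before and after $S_2$ on $C$. Let $P$ be a shortest $xy$-path in $G-S_2$; then $|P|\le2\alpha$. By Theorem~\ref{LYZ}, there are $xy$-paths through $S_2$ with any number of internal vertices from $Ka$ to $\ell$. None of them completes $P$ to an $\ell$-cycle, so $|P|>\ell-Ka\ge2\alpha-O(1)$.

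Close $P$ to a cycle by a shortest $xy$-path through $S_2$, which has length $O(1)$. Each chord of this cycle joins $S_2$ to a vertex of $P$ in $S_1\cup S_3$. Such vertices are within distance $O(1)$ of $x$ or $y$ along $P$, because $G[S_1]$ and $G[S_3]$ have diameter $O(1)$. Thus the ends of all chords lie on one arc of length $O(1)$. Replace this arc by a shortest path between its ends within its vertex set. We obtain an induced cycle $D$ containing all but $O(1)$ edges of $P$, and
\[
\ell-O(1)\le|D|\le2\alpha+1\le\ell.
\]

Choose $\Omega(k)$ clean segments other than $S_2$, with indices pairwise at cyclic distance at least $3$. The path $P$ has at most $4k^{0.995}$ vertices in each of them, so we can pick from each a vertex outside $P$. The chosen vertices are independent, lie outside $D$, and have disjoint neighbourhoods.

The two alternating classes of $P$ are independent sets of size $\alpha-O(1)$. Hence all but $O(1)$ chosen vertices have a neighbour in each class. Since $P$ is a shortest path, these two neighbours are consecutive. So $\Omega(k)$ chosen vertices form triangles with distinct edges of $D$. Inserting $\ell-|D|$ of them gives an $\ell$-cycle, a contradiction.
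\end{proof}

\begin{claim}
$\kappa(G)=2$.
\end{claim}
\begin{proof}
As $G$ is Hamiltonian, $\kappa(G)\ge2$. Suppose that $G$ is $3$-connected. We will contradict \eqref{star} by finding a cycle in $G[U]$ that covers $2K$ of the graphs $B_i$.

Let $U'=S_1\cup\dots\cup S_m$. Suppose that one vertex meets all $S_1$--$S_m$ paths in $G[U']$, and another meets all $S_{m+2}$--$S_M$ paths in $G[S_{m+2}\cup\dots\cup S_M]$. Then these two vertices separate $S_{m+1}$ from $V(G)\setminus U$, which is impossible. By symmetry and Menger's theorem, we may assume that $G[U']$ has two disjoint $S_1$--$S_m$ paths. Joining their ends inside $S_1$ and $S_m$ gives a cycle with an edge $e$ in $S_1$ and an edge $e'$ in $S_m$.

For $i\in\{3w,6w,\ldots,3wr\}$, choose a triangle $T_i$ in $B_i$; one exists since $\delta(B_i)>a$. The sets $W_i=S_{i-w}\cup\dots\cup S_{i+w}$ are disjoint. Among the cycles in $G[U']$ through $e$ and $e'$, let $D$ use edges from as many triangles $T_i$ as possible. Note that $D$ meets each of $S_1,\ldots,S_m$.

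For each $i$ there are three disjoint $T_i$--$D$ paths in $G[W_i]$, where single vertices count as paths. Otherwise, by Menger's theorem, there is a set $Y$ of at most two vertices such that the component $F$ of $G[W_i]-Y$ containing $T_i-Y$ avoids $D$. Since $Y$ is not a cut of $G$, this component meets $S_{i-w}$ or $S_{i+w}$. By \eqref{local}, it therefore meets at least three segments. One of them avoids $Y$ and so lies in $F$. But this segment meets $D$, a contradiction.

Suppose that $D$ uses fewer than $2K$ of the triangles. Mark $e$, $e'$, and one edge of $D$ from each used triangle. Deleting the marked edges splits $D$ into at most $2K+1$ arcs. If two of the paths from an unused $T_i$ end on the same arc, we can reroute that arc along them and an edge of $T_i$, contrary to the choice of $D$.

So each unused triangle is joined to three different arcs. By the choice of $r$, two unused triangles $T_i,T_j$ are joined to the same three arcs. After possibly swapping $i$ and $j$, on two of these arcs the end of the path from $T_i$ precedes the end of the path from $T_j$. Call these ends $u_i,u_j$ on one arc and $v_i,v_j$ on the other. Delete the subarcs from $u_i$ to $u_j$ and from $v_i$ to $v_j$. Join $u_i$ to $v_i$ through an edge of $T_i$, and $u_j$ to $v_j$ through an edge of $T_j$. The result is a single cycle through all marked edges, again contrary to the choice of $D$.

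Hence some cycle in $G[U]$ contains edges $f_1,\ldots,f_{2K}$ from distinct graphs $B_i$. Take a shortest cycle in $G[U]$ through these edges. The arcs between them are induced paths, so the cycle has at most $4Ka$ vertices. Deleting that many vertices from $B_i$ leaves connectivity greater than $a$. By Theorem~\ref{known}(a), we can replace each $f_h$ by a path through all unused vertices of the graph $B_i$ containing it. The resulting cycle has length at least $2K(k-O(1))>\ell$, contradicting \eqref{star}.
\end{proof}

\subsection{Graphs of subquadratic order}

As in \cite{DMS,Letzter}, we place a small adjustable structure on a long cycle and then shorten the rest. Here the Hamilton cycle supplies the connections.

\begin{proof}[Proof of Lemma~\ref{quadratic}]
Suppose that $n\le\eta k^2$, so $t=\lceil3n/k\rceil\le4\eta k$. A random arc $A$ of $C$ with $(K+3)k$ vertices meets any given edge with probability at most $1/2$. Fix $A$ such that $G-A$ has at least $nk/4$ edges. By Theorem~\ref{known}(b), $G-A$ has a $\lfloor k/8\rfloor$-connected subgraph $H$. Let $x,y$ be the first and last vertices of $H$ on $C-A$. The $xy$-arc $P$ containing $A$ meets $H$ only in its ends.

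Apply Lemma~\ref{expand}, with $d=3$, to the graph induced by the first $3k$ vertices of $A$. Let $V_0,V_1,\ldots$ be the distance layers from a vertex in the resulting subgraph, and put $I_i=V_i\cup V_{i-2}\cup\cdots$. If $V_0,\ldots,V_i$ are independent, then so is $I_i$, and expansion gives $|I_{i+1}|\ge2|I_i|$. So one of the first $O(\log k)$ layers spans an edge, and this subgraph has an odd cycle $Z$ of length $O(\log k)$. Replace the part of $P$ between its first and last vertices in $Z$ by the shorter arc of $Z$. We still have $|P|\ge Kk\ge\ell$. Switching to the other arc of $Z$ adds an odd amount smaller than $|Z|$.

Put $s=|Z|+4t\le17\eta k$. Starting at $x$, we build a chain of $s$ short cycles in $H-y$. Let $v$ be the current end of the chain, and delete from $H$ the vertex $y$ and all other vertices used so far. The remaining graph has minimum degree at least $k/10$. It has a cycle $Z'$ of length at most $5$ through $v$ or a neighbour of $v$, since otherwise the vertices at distance $2$ from $v$ would form an independent set larger than $k$. Append $Z'$ to the chain, by an edge if $v\notin V(Z')$. Take as the new end a vertex at distance $\lfloor(|Z'|-1)/2\rfloor$ along $Z'$ from the point of entry. The two routes through $Z'$ differ in length by $1$ or $2$, and each step uses at most five new vertices.

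Finally, join the end of the chain to $y$ within $H$, avoiding the rest of the chain. Together with $P$ and the shorter routes through the chain, this forms a cycle $D$. Let $W$ consist of the vertices of the chain and of $Z$. Then $|W|\le90\eta k$, and $D-W$ has at most two components.

Changing routes in the chain adds any even amount up to $s$. Using $Z$ as well, we can add any amount in $[|Z|,s]$. Apply Lemma~\ref{shorten} until the length of $D$ is first at most $\ell-|Z|$; this is possible because $\ell-|Z|-|W|\ge6t$. The length is then at least $\ell-s$, so changing routes gives an $\ell$-cycle, a contradiction.
\end{proof}

\subsection{Cutting the Hamilton cycle into segments}

We first cover almost all of $G$ by highly connected sets with small independence number, in the spirit of Keevash, Long and Skokan \cite{KLS}. To find these sets we adapt the proof of Lemma~2.4 of Chen, Zhang and Zhang \cite{CZZ}, which builds on \cite{EFRS,Verstraete}. We then show that $C$ seldom moves from one small group of these sets to another.

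\begin{proof}[Proof of Lemma~\ref{segments}]
Put $a=k^{0.02}$ and $J=\lceil k^{0.05}\rceil$. A \emph{cell} is a $\lceil k^{0.1}\rceil$-connected induced subgraph with at least $k^{0.96}$ vertices and independence number at most $a$.

\medskip\noindent\emph{Step 1: every set of at least $k^{1.99}$ vertices contains a cell.}
Apply Lemma~\ref{expand} to the set with $d=k^{0.99}$. Take a breadth-first search tree of the resulting graph, with layers $V_0,V_1,\ldots$. We have $|V_1|\ge d-1$ and
\[
|V_{i-1}|+|V_i|+|V_{i+1}|\ge d\alpha(V_i).
\]
So the layers keep at least doubling while $|V_i|<d\alpha(V_i)/4$. Hence some non-empty $V_i$ with $1\le i\le\log_2n$ has $|V_i|\ge d\alpha(V_i)/4$. Apply Lemma~\ref{expand} to this layer with $d/4$, obtaining $H$. This graph is connected and non-bipartite, and $\delta(H)\ge d/4-1$.

Let $z$ be the deepest common ancestor of $V(H)$ in the tree, and let $h\le i$ be its distance from $V(H)$ in the tree. Split $V(H)$ into the vertices in one branch below $z$ and the rest, with both parts non-empty. A path of length $\ell-2h$ between the parts would close through $z$ to an $\ell$-cycle. By Theorem~\ref{known}(e), $H$ therefore has no cycle of length at least $\ell$.

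Let $v_1v_2\ldots$ be a longest path in $H$, and let $Y$ be the set of its first $\ell$ vertices, or of all its vertices if there are fewer. Then $N_H[v_1]\subseteq Y$. For each neighbour $v_j$ of $v_1$, the path $v_{j-1}\ldots v_1v_jv_{j+1}\ldots$ is also longest and gives the same set $Y$. Thus $S=\{v_{j-1}:v_j\in N_H(v_1)\}$ satisfies $N_H[S]\subseteq Y$. By expansion, $\alpha(S)\le4\ell/d\le a$, while $|S|\ge d/4-1$. Apply Lemma~\ref{split} to $G[S]$ with $t=\lceil k^{0.1}\rceil$. The largest remaining component is a cell.

\medskip\noindent\emph{Step 2: grouping the cells.}
Fix a maximal family of disjoint cells. It has $p\le k^{1.05}$ members and leaves fewer than $k^{1.99}$ vertices uncovered. A \emph{link} is an arc of $C$ whose ends lie in different cells and whose internal vertices are uncovered. It is \emph{short} if it has at most $\sqrt k$ internal vertices. Each link meets at most two others.

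We claim that no closed walk on the cells has at most $2J$ steps, visits at least $J$ cells, and uses pairwise disjoint short links. Given such a walk, we join the entry and exit vertices of each visit inside the cell. For all but one visit to each cell, use a shortest path avoiding the other link ends and the paths already chosen. Each such path has at most $2a$ vertices, so what remains of the cell always has connectivity greater than $a$. For the last visit, use a Hamilton path of what remains. The resulting cycle has length at least $Jk^{0.96}>\ell$, and its vertex set has independence number at most $2J(a+\sqrt k)$. This contradicts \eqref{star}.

Join two cells if there are at least $6J$ short links between them, and call the components of this auxiliary graph \emph{groups}. Every group has fewer than $J$ cells. Otherwise, take a subtree on $J$ cells and greedily choose two short links for each of its edges, all disjoint. Walking round the tree contradicts the claim.

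Next, choose one short link for each pair of cells that has one. At least a third of the chosen links can be taken pairwise disjoint. By the claim, these form a graph on the cells with no $2J$-cycle. Theorem~\ref{known}(c) shows that there are $O(Jp^{1+1/J})=O(Jp)$ such pairs. So $O(J^2p)\le k^{1.2}$ short links join different groups. At most $k^{1.49}$ links are not short. In total, at most $2k^{1.49}$ links join different groups.

\medskip\noindent\emph{Step 3: choosing the segments.}
Give weight $1$ to each uncovered vertex, weight $Ja$ to the last vertex of each link between different groups, and weight $0$ to all other vertices. The total weight is at most $2k^{1.99}$. Each group has independence number at most $Ja$, so an arc of weight $\omega$ has independence number at most $\omega+Ja$.

Go round $C$, ending the current segment as soon as it has $\ell$ vertices or weight at least $k^{0.995}$. Every segment has independence number at most $2k^{0.995}$. All but at most $2k^{0.995}+1$ segments are \emph{full}, meaning that they have $\ell$ vertices. By Lemma~\ref{quadratic} and \eqref{ramsey}, the number of segments is $q=\Theta(k)$.

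\medskip\noindent\emph{Step 4: most segments are clean.}
Define a graph $Q$ on $\mathbb Z_q$ by joining distinct non-consecutive indices $i,j$ when there is an $S_i$--$S_j$ edge. Suppose that more than $\gamma q$ segments are not clean. Then $Q$ has at least $\gamma q/2$ non-isolated vertices.

Select each index independently with probability $1/2$, and let $I$ consist of the selected $i$ for which neither of $i\pm1$ is selected. Each edge of $Q$ lies in $I$ with probability at least $2^{-6}$. So for some outcome, $Q[I]$ has at least $\gamma q/128$ non-isolated vertices, and contains a forest $F$ with at least $\gamma q/256$ edges. Add to $F$ every pair $\{i,i+1\}$ for which both segments are full. The resulting graph on $\mathbb Z_q$ has at least $(1+c)q$ edges, where $c=\gamma/300$.

Such a graph has a cycle of length $O(\log q)$. Indeed, a minimal non-empty subgraph with at least $1+c$ times as many edges as vertices is connected, has minimum degree at least $2$, and has no path on $\lceil1/c\rceil$ vertices of degree $2$. Suppressing its vertices of degree $2$ gives a multigraph with minimum degree at least $3$, in which breadth-first search finds a cycle of logarithmic length.

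This cycle does not lie in $F$, so it uses an edge between consecutive indices. One end $i$ of that edge is outside $I$, and hence the cycle passes through $i-1,i,i+1$. The other segments on the cycle induce a connected graph containing the vertices immediately before and after $S_i$ on $C$. Thus the full segment $S_i$ extends to a cycle of $G$ within $O(\log k)$ segments. Their union has independence number $o(k)$, contradicting \eqref{star}.
\end{proof}

\section{Lower range}\label{s:lower}

We follow the scheme of \cite{DMS,Letzter}: find an even cycle, and correct its parity with a triangle or a $5$-cycle. Letzter's count of suitable edges assumes $\delta>\alpha$, so we need a replacement.

\subsection{Lemmas}

Call an edge \emph{odd} if it lies in a cycle of length $3$ or $5$.

\begin{lemma}\label{odd}
If $G$ is admissible, $k$ is large and $3k-1\le n\le10\eps k^2$, then $G$ has at least $nk/800$ odd edges.
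\end{lemma}
\begin{proof}
Call a vertex \emph{poor} if it lies in fewer than $k/100$ odd edges. Since $n-2k\ge n/4$, it suffices to show that at most $2k$ vertices are poor. For a poor vertex $u$, the set $I_u=\{w\in N(u):uw\text{ is not odd}\}$ is independent and has at least $0.99k$ vertices.

Fix a poor vertex $v$, put $I=I_v$, and let $S$ be the set of vertices other than $v$ with at least two neighbours in $I$. An edge between $S$ and $N(I)\setminus\{v\}$ would give a $5$-cycle through two edges from $v$ to $I$. So there is no such edge. In particular, $S$ is independent and $|S|\le k$. Also
\[
e(I,S)\ge|I|(k-1)-n\ge0.999k|I|.
\]
Hence $|S|\ge0.999k$, and there are at most $0.001k^2$ non-adjacent pairs between $I$ and $S$.

Let $u$ be poor, and consider $I_u\setminus(I\cup S\cup\{v\})$. Its vertices in $N(I)$ extend the independent set $S$, and its other vertices extend $I$. So it has at most $0.011k$ vertices. Thus $|I_u\cap I|$ and $|I_u\cap S|$ have sum at least $0.97k$ and product at most $0.001k^2$, and one of them exceeds $0.9k$.

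This divides the poor vertices into two classes. If $u,u'$ are in the same class, then $I_u\cap I_{u'}\ne\emptyset$, so $u$ and $u'$ are non-adjacent. Each class therefore has at most $k$ vertices.
\end{proof}

\subsection{Proof of lower range lemma}

\begin{proof}[Proof of Lemma~\ref{lower}]
Suppose that $G$ has no $\ell$-cycle. If $\ell=4$, let $Q$ be a largest clique, so $|Q|\in\{2,3\}$. The sets $N(v)\setminus Q$, for $v\in Q$, are disjoint and have no edges between them. Each induces a graph of maximum degree at most $1$, and is independent if $|Q|=2$. So $\alpha\ge\min\{2(k-1),3(k-2)/2\}>k$, a contradiction.

Now let $\ell\ge5$. By \eqref{ramsey}, $n\le10\eps k^2$. Let $h\ge2$ satisfy $\ell-3\le2h\le\ell$. Then $n^{1/h}\le k^{0.8}$ if $\ell\le\ln k$, and $n^{1/h}\le60$ otherwise. In both cases $200hn^{1/h}\le10^{-6}k$. By Theorem~\ref{known}(c), every subgraph of $G$ with at least $10^{-6}nk$ edges has a $2h$-cycle. In particular, $\ell$ is odd.

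For each odd edge $e$, fix a cycle $Z_e$ of length $3$ or $5$ through it. Choose a uniformly random set $U$ of vertices, and keep $e$ if $V(Z_e)\cap U$ consists exactly of the ends of $e$. This has probability at least $1/32$. By Lemma~\ref{odd}, for some $U$ and some $j\in\{3,5\}$, at least $10^{-6}nk$ kept edges have $|Z_e|=j$. As $\ell\ne j$, we have $\ell-j+2\ge4$, so these edges contain a cycle of length $\ell-j+2$. Replacing one of its edges $e$ by the path $Z_e-e$ gives an $\ell$-cycle, a contradiction.
\end{proof}

\section{Conclusion}\label{s:conc}

Theorem~\ref{main} gives the exact range of lengths above $3$ that a large non-bipartite Hamiltonian graph with $\delta\ge\alpha$ can miss. It does not remove the assumption that the graph is large, so it does not settle the conjectures of Jackson and Ordaz and of Amar, Fournier and Germa for small graphs. The value of $n_0$ is enormous, because of the constant in Theorem~\ref{LYZ}. A positive answer to the following question would give the Jackson--Ordaz conjecture in full.

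\begin{question}
Does Corollary~\ref{cor} hold for graphs of every order?
\end{question}

\begin{thebibliography}{99}\small
\bibitem{AFG} D. Amar, I. Fournier and A. Germa, Pancyclism in Chv\'atal--Erd\H{o}s' graphs, \emph{Graphs Combin.} 7 (1991), 101--112.
\bibitem{Bondy} J. A. Bondy, Pancyclic graphs I, \emph{J. Combin. Theory Ser. B} 11 (1971), 80--84.
\bibitem{BS} J. A. Bondy and M. Simonovits, Cycles of even length in graphs, \emph{J. Combin. Theory Ser. B} 16 (1974), 97--105.
\bibitem{BFG} S. Brandt, R. Faudree and W. Goddard, Weakly pancyclic graphs, \emph{J. Graph Theory} 27 (1998), 141--176.
\bibitem{CZZ} Y. Chen, Y. Zhang and Y. Zhang, A short proof of the cycle--clique Ramsey conjecture, arXiv:2612.30807.
\bibitem{CE} V. Chv\'atal and P. Erd\H{o}s, A note on Hamiltonian circuits, \emph{Discrete Math.} 2 (1972), 111--113.
\bibitem{DMS} N. Dragani\'c, D. Munh\'a Correia and B. Sudakov, Chv\'atal--Erd\H{o}s condition for pancyclicity, arXiv:2301.10190.
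\bibitem{EFRS} P. Erd\H{o}s, R. J. Faudree, C. C. Rousseau and R. H. Schelp, On cycle--complete graph Ramsey numbers, \emph{J. Graph Theory} 2 (1978), 53--64.
\bibitem{GHM} J. Gao, Q. Huo and J. Ma, A strengthening on odd cycles in graphs of given chromatic number, \emph{SIAM J. Discrete Math.} 35 (2021), 2317--2327.
\bibitem{GHS} R. J. Gould, P. E. Haxell and A. D. Scott, A note on cycle lengths in graphs, \emph{Graphs Combin.} 18 (2002), 491--498.
\bibitem{JO} B. Jackson and O. Ordaz, Chv\'atal--Erd\H{o}s conditions for paths and cycles in graphs and digraphs. A survey, \emph{Discrete Math.} 84 (1990), 241--254.
\bibitem{KLS} P. Keevash, E. Long and J. Skokan, Cycle-complete Ramsey numbers, \emph{Int. Math. Res. Not.} (2021), 275--300.
\bibitem{KS} P. Keevash and B. Sudakov, Pancyclicity of Hamiltonian and highly connected graphs, \emph{J. Combin. Theory Ser. B} 100 (2010), 456--467.
\bibitem{Letzter} S. Letzter, Pancyclicity of highly connected graphs, arXiv:2306.12579.
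\bibitem{LYZ1} Z. Liu, C. Yang and Q. Zeng, Pancyclicity of graphs containing a triangle under the Chv\'atal--Erd\H{o}s condition, arXiv:2612.09849.
\bibitem{LYZ2} Z. Liu, C. Yang and Q. Zeng, Cycles of length $n-1$ in Hamiltonian graphs with small independence number, arXiv:2612.30886.
\bibitem{Lou} D. Lou, The Chv\'atal--Erd\H{o}s condition for cycles in triangle-free graphs, \emph{Discrete Math.} 152 (1996), 253--257.
\bibitem{Mader} W. Mader, Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser Kantendichte, \emph{Abh. Math. Sem. Univ. Hamburg} 37 (1972), 86--97.
\bibitem{Verstraete} J. Verstra\"ete, On arithmetic progressions of cycle lengths in graphs, \emph{Combin. Probab. Comput.} 9 (2000), 369--373.
\end{thebibliography}

\end{document}
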